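# The rainbow Turán density of every graph is algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Kim, Lee and Seo proved that the rainbow Turán density $\pi_k^*(H)$ is algebraic when $H$ is a tree, and conjectured that it is always algebraic. We prove this for every simple graph $H$ and every number $k$ of colours. The result follows from a structure theorem: for any family of forbidden rainbow simple graphs, every graphon system with a Pareto-optimal vector of edge densities is a blow-up of a finite template. Simplicity cannot be dropped from the result for families. We construct a finite family of rainbow-coloured multigraphs whose rainbow Turán density is transcendental.

## 1. Introduction

A *graph system* is a tuple $(G_1,\dots,G_k)$ of graphs on a common vertex set. A *pattern* is a finite simple graph $F$ with at least one edge, together with an injective colouring $c:E(F)\to[k]$. A system *contains* $F$ if some injection of $V(F)$ sends every edge $e$ to an edge of $G_{c(e)}$.

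For a family $\mathcal F$ of patterns, let $\mathrm{ex}_k^*(n,\mathcal F)$ be the maximum of $\min_i|E(G_i)|$ over $n$-vertex systems containing no member of $\mathcal F$. The *rainbow Turán density* is
$$\pi_k^*(\mathcal F)=\lim_{n\to\infty}\mathrm{ex}_k^*(n,\mathcal F)\Big/\binom n2 .$$
For an uncoloured graph $H$, one obtains $\pi_k^*(H)$ by letting $\mathcal F$ consist of all injective colourings of $H$.

### Previous results

Keevash, Saks, Sudakov and Verstraëte [8] studied the version in which $\sum_i|E(G_i)|$ is maximised. For the minimum, Aharoni, DeVos, González Hermosillo de la Maza, Montejano and Šámal [1] proved that $\pi_3^*(K_3)=(52-4\sqrt7)/81$. Babiński and Grzesik [3] determined the density of the three-edge path for all $k$. Antoniuk, Grzesik, Prorok and Ruciński [2] determined that of the four-edge path for $k\in\{5,6,9\}$. For colour-critical graphs and large $k$, the density equals the ordinary Turán density; see the account in [2].

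The strongest general result is due to Im, Kim, Lee and Seo [7]. They proved that $\pi_k^*(H)$ exists, and that for a tree it is attained by a blow-up of a finite template and is therefore algebraic. They conjectured that it is always algebraic. Their proof uses the fact that every edge of a tree is a bridge. To my knowledge, algebraicity was open even for $\pi_6^*(K_4)$.

### New results

A *template* is a tuple $A=(A_1,\dots,A_k)$ of symmetric $m\times m$ matrices with entries in $\{0,1\}$, viewed as graphs with loops allowed. It is *$\mathcal F$-free* if no member of $\mathcal F$ has a colour-preserving homomorphism to it. Write $\Delta_m$ for the simplex of probability vectors in $\mathbb R^m$.

**Theorem 1.** *For every $k$ and every family $\mathcal F$ of patterns, there is an $\mathcal F$-free template $A$ such that*
$$\pi_k^*(\mathcal F)=\max_{x\in\Delta_m}\ \min_{i\in[k]}\ x^{\mathsf T}A_ix .$$
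*This number is algebraic. In particular, $\pi_k^*(H)$ is algebraic for every simple graph $H$ and every $k$.*

A *graphon system* is a tuple $W=(W_1,\dots,W_k)$ of symmetric Borel functions $\Omega^2\to[0,1]$, where $(\Omega,\mu)$ is a standard probability space. Put
$$e_i(W)=\iint W_i\,d\mu\,d\mu,\qquad t(F,W)=\int\prod_{uv\in E(F)}W_{c(uv)}(x_u,x_v)\prod_{v\in V(F)}d\mu(x_v),$$
and let $e(W)=(e_1(W),\dots,e_k(W))$. The system is *$\mathcal F$-free* if $t(F,W)=0$ for all $F\in\mathcal F$. An $\mathcal F$-free system $W$ is *Pareto-optimal* if no $\mathcal F$-free system $W'$ satisfies $e(W')\ge e(W)$ coordinatewise and $e(W')\ne e(W)$.

**Theorem 2.** *Let $\mathcal F$ be a family of patterns and let $W$ be a Pareto-optimal $\mathcal F$-free graphon system. Then $\Omega$ has a finite partition such that every $W_i$ is almost everywhere $0$ or almost everywhere $1$ on each product of two parts.*

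This also applies to other measures of size, including the sum [8] and the product [6].

**Corollary 3.** *Let $\mathcal F$ be a family of patterns, and let $\Phi:[0,1]^k\to\mathbb R$ be continuous and nondecreasing in each coordinate.*

**(a)** *The maximum of $\Phi\big((|E(G_i)|/\binom n2)_{i}\big)$ over $\mathcal F$-free $n$-vertex systems converges as $n\to\infty$. The limit equals $\max_{x\in\Delta_m}\Phi\big((x^{\mathsf T}A_ix)_i\big)$ for some $\mathcal F$-free template $A$.*

**(b)** *The limit is algebraic when $\Phi$ is the minimum or the product of the coordinates, and rational when $\Phi$ is their sum.*

**(c)** *There is an algorithm which, given $k$, a finite family $\mathcal F$ and a rational $\theta$, decides whether $\pi_k^*(\mathcal F)\ge\theta$.*

In [7], the density $\pi_k^*(\mathcal F)$ is defined in the same way for families of injectively coloured loopless multigraphs. In that generality algebraicity fails.

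**Theorem 4.** *There are an integer $k$ and a finite family $\mathcal M$ of injectively coloured multigraphs, each on at most eight vertices, such that $\pi_k^*(\mathcal M)$ is transcendental.*

For finite families of hypergraphs, transcendental Turán densities were constructed by Li, Liu and Liu; see [9].

Two questions are left open. Unlike the proof for trees, ours gives no explicit bound on the size of the template. We also do not decide algebraicity for a single uncoloured multigraph with parallel edges.

### The idea behind Theorem 2

If there are infinitely many different neighbourhoods, we adjoin new vertices whose neighbourhoods are limits of old ones. Mass $\eta$ can be moved to these vertices at a cost of only $\varepsilon\eta^2$, with $\varepsilon$ arbitrarily small. Because a pattern uses each colour at most once, an extra colour can be placed between suitable new vertices, which gains $2\eta^2$. The colours for which this is impossible are improved in two other ways.

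## 2. Deduction of Theorem 1 and Corollary 3

We use the following consequence of the compactness theorem and the counting lemma in [7, Section 2.3].

> Every sequence of graphon systems has a subsequence $(W^n)$ for which there is a graphon system $W$ with $t(F,W^n)\to t(F,W)$ for every pattern $F$.

In [7] the underlying space is $[0,1]$. This loses nothing, since every standard probability space is a measure-preserving image of $[0,1]$.

**Proof of (a).** By the quoted result, the set of vectors $e(W)$ of $\mathcal F$-free graphon systems is compact. Let $\pi_\Phi$ be the maximum of $\Phi$ on this set. An $\mathcal F$-free graph system on $n$ vertices, with the uniform measure, has $t(F,\cdot)=O(1/n)$ for each $F\in\mathcal F$. Hence the upper limit of the finite maxima is at most $\pi_\Phi$.

Among the free systems attaining $\pi_\Phi$, choose $W$ maximising $\sum_ie_i(W)$. It is Pareto-optimal. Apply Theorem 2 and discard null parts. This gives a template $A$ and a positive vector $x\in\Delta_m$ with $e_i(W)=x^{\mathsf T}A_ix$. Since $x$ is positive, $A$ is $\mathcal F$-free.

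For any $y\in\Delta_m$, blow up $A$ with classes of sizes $y_an+O(1)$, turning loops into cliques. The resulting system is $\mathcal F$-free and has densities $y^{\mathsf T}A_iy+O(1/n)$. Together with the upper bound, this proves (a). ∎

**Proof of (b) and Theorem 1.** For the minimum and the product, the maximum in (a) is a real number defined by a first-order formula over the ordered field $\mathbb R$ with rational coefficients. By the Tarski–Seidenberg theorem [4], it is algebraic. This proves Theorem 1.

For the sum we use a standard argument, which also appears in [5]. Let $x$ maximise $x^{\mathsf T}(\sum_iA_i)x$ on $\Delta_m$, with value $\lambda$. Restrict $x$ and $\sum_iA_i$ to the support of $x$, and call the restricted matrix $M$. Then $Mx=\lambda\mathbf 1$ and $\mathbf 1^{\mathsf T}x=1$. This rational linear system in $(x,\lambda)$ has a rational solution $(x',\lambda')$, and $\lambda=x^{\mathsf T}Mx'=\lambda'$. ∎

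**Proof of (c).** Assign $n\ge2$ vertices independently to the classes of an optimally weighted template from Theorem 1. The resulting system is $\mathcal F$-free. Each colour density has mean at least $\pi_k^*(\mathcal F)$ and variance at most $\frac14(2n-3)/\binom n2\le1/n$. Some outcome therefore has all $k$ deviations at most $\sqrt{k/n}$, so
$$\pi_k^*(\mathcal F)\le \mathrm{ex}_k^*(n,\mathcal F)\Big/\binom n2+\sqrt{k/n}.$$

Run two procedures in parallel. The first looks for an $n$ making the right side smaller than $\theta$. It halts exactly when $\pi_k^*(\mathcal F)<\theta$. The second enumerates $\mathcal F$-free templates and uses Tarski's algorithm to test whether some $x\in\Delta_m$ has $x^{\mathsf T}A_ix\ge\theta$ for all $i$. By Theorem 1, it halts exactly when $\pi_k^*(\mathcal F)\ge\theta$. ∎

## 3. Proof of Theorem 2

Let $W$ be Pareto-optimal on $(\Omega,\mu)$. Whether $t(F,W)$ vanishes depends only on the sets $\{W_i>0\}$. Replacing each $W_i$ by the indicator of this set preserves freeness, so by optimality it changes $W_i$ only on a null set. We may thus assume that every $W_i$ takes values in $\{0,1\}$. On $\mathbb R^k$, the symbol $|\cdot|$ denotes the maximum norm.

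### 3.1 Rows and germs

Put
$$r_i(x)=W_i(x,\cdot)\in L^2(\mu),\qquad r(x)=(r_1(x),\dots,r_k(x)),\qquad d_i(x)=\int r_i(x)\,d\mu .$$
A *ball* about $x\in\Omega$ is a set $\{y:\|r(y)-r(x)\|<\delta\}$ with $\delta>0$. Since $L^2(\mu)^k$ is separable, $r(x)$ lies in the support of the distribution of $r$ for almost every $x$. Delete the other points. Now every ball has positive measure.

Call a colour $i$ *finite* if $r_i(\Omega)$ is finite, and *compact* if $r_i(\Omega)$ is relatively compact in $L^2(\mu)$. Partition $\Omega$ into finitely many *parts* according to the values of $r_i$ for the finite colours $i$. Every sufficiently small ball lies in one part, so all parts have positive measure.

Let $i$ be finite and let $P,P'$ be parts. On $P\times P'$, the function $W_i$ agrees almost everywhere with a function of the second variable alone, and by symmetry with a function of the first alone. Hence it is almost everywhere constant there. **It therefore suffices to prove that every colour is finite.**

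A *germ with limit $f$* is a sequence $(Z_n)$ of sets of positive measure, all contained in one part, such that $r(x_n)\to f$ weakly for every choice of points $x_n\in Z_n$. We fix a Borel representative $f:\Omega\to[0,1]^k$. Germs have the following properties.

* **(G1)** Passing to a subsequence, or to subsets of positive measure, gives a germ with the same limit.
* **(G2)** If the sets $Z_n$ have positive measure and $\operatorname{diam}r(Z_n)\to0$, then some subsequence is a germ. This follows from weak sequential compactness and the finiteness of the partition.
* **(G3)** For a compact colour $i$, the convergence $r_i(x_n)\to f_i$ holds in norm. For a finite colour $i$, the limit $f_i$ is the common value of $r_i$ on the part containing the germ.

### 3.2 Four kinds of colours

Let $S$ be the set of finite colours and $I$ the set of noncompact colours.

For $i\in I$, choose points $x_n$ such that $(r_i(x_n))$ has no norm-convergent subsequence. Apply (G2) to the balls of radius $1/n$ about these points, obtaining a germ with limit $f$. If $f_i$ were $\{0,1\}$-valued almost everywhere, then
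$$\|r_i(x_n)\|^2=\int r_i(x_n)\,d\mu\ \longrightarrow\ \int f_i\,d\mu=\|f_i\|^2,$$
and weak convergence would imply norm convergence. Hence this germ satisfies
$$\gamma_i:=\int\big(\mathbf 1_{\{f_i>0\}}-f_i\big)\,d\mu>0. \tag{1}$$

Call a compact colour $j$ a *gap colour* if there are germs $(U_n)$ and $(V_n)$ such that, with $f$ the limit of $(U_n)$,
$$f_j=0\ \text{ on }V_n\qquad\text{and}\qquad\int_{U_n\times V_n}W_j>0\qquad\text{for all }n. \tag{2}$$
By (G3), a gap colour is not finite. Let $J$ be the set of gap colours, and let $K=[k]\setminus(S\cup I\cup J)$.

Let $\mathcal G$ be the space of bounded Borel functions on $\Omega$ with integral zero on every part. The first lemma says that the colours in $K$ can be improved together by reweighting within parts.

**Lemma 5.** *There is $g\in\mathcal G$ with $\int g\,d_i\,d\mu>0$ for every $i\in K$.*

**Proof.** Suppose not. Then $K\neq\emptyset$, and the subspace $\{(\int g\,d_i\,d\mu)_{i\in K}:g\in\mathcal G\}$ misses the open positive orthant. By separation, it is orthogonal to a nonzero vector $\lambda\ge0$. Let $L\subseteq K$ be the support of $\lambda$.

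The function $\sum_{i\in L}\lambda_id_i$ is orthogonal to $\mathcal G$, so it is almost everywhere constant on each part. It depends continuously on $r(x)$ and all balls have positive measure, so it is constant on each part.

The colours in $L$ are not finite. Hence some part contains points $x_n$ for which the tuples $(r_i(x_n))_{i\in L}$ are pairwise distinct. Pass to a subsequence with $r(x_n)\to f$ weakly. For $i\in L$ the convergence is in norm, so $f_i$ may be taken $\{0,1\}$-valued. After omitting at most one term, we have for every $n$
$$(r_i(x_n))_{i\in L}\ne(f_i)_{i\in L},\qquad \sum_{i\in L}\lambda_i\int\big(f_i-r_i(x_n)\big)\,d\mu=0 .$$
It is therefore impossible that $r_i(x_n)\le f_i$ almost everywhere for all $i\in L$. Passing to a further subsequence, we find one colour $j\in L$ such that
$$\int_Y r_j(x_n)\,d\mu>0\quad\text{for all }n,\qquad\text{where }Y=\{f_j=0\}.$$

Let $U_n$ be a ball about $x_n$, of radius at most $1/n$ and so small that $\int_{U_n\times Y}W_j>0$. Then $(U_n)$ is a germ with limit $f$, after omitting finitely many terms. By separability, $Y$ is a countable union of Borel sets whose images under $r$ have diameter at most $1/n$. One of these sets, call it $V_n$, satisfies $\int_{U_n\times V_n}W_j>0$. By (G2), we may pass to a common subsequence along which $(V_n)$ is also a germ. Now (2) holds, contradicting $j\in K$. ∎

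### 3.3 Adjoining new points

Make a list of germs $Z^1,\dots,Z^q$, with limits $f^1,\dots,f^q$, as follows. For each $i\in I$, include one germ satisfying (1). For each $j\in J$, include two germs satisfying (2) in consecutive positions, with $Z^a=U$ and $Z^{a+1}=V$. The list may be empty.

We may assume that there are vectors $C^{ab}\in[0,1]^k$ such that
$$\sup_{x\in Z^b_n}|f^a(x)-C^{ab}|\longrightarrow0\qquad\text{for all }a,b\in[q]. \tag{3}$$
To arrange this, partition $\Omega$, for each $n$, into finitely many Borel cells on which every $f^a$ varies by at most $1/n$. Replace each $Z_n^b$ by an intersection of positive measure with one cell. For the two germs of a gap colour, choose the two cells so that the integral in (2) stays positive. Then pass to a common subsequence. By (G1), the limits $f^a$ do not change.

Let $\Omega^+=\Omega\sqcup\{p_1,\dots,p_q\}$. Extend $W$ to a symmetric function $W^+:(\Omega^+)^2\to[0,1]^k$ by
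$$W^+(p_a,x)=f^a(x)\quad(x\in\Omega),\qquad W^+(p_a,p_b)=C^{ab}\quad(a\le b).$$
Add each $p_a$ to the part containing its germ, and call the resulting sets *extended parts*. By (G3) and (3), for $i\in S$ the function $W_i^+$ is constant on each product of extended parts, almost everywhere with respect to the square of $\mu+\sum_a\delta_{p_a}$.

The two points $p_a,p_{a+1}$ belonging to $j\in J$ are its *gap points*. By (2) and (3), we have $W_j^+(p_a,p_{a+1})=0$.

Define a symmetric system $W'$ from $W^+$ by two changes.

1. For each $j\in J$, change the value of colour $j$ between its two gap points from $0$ to $1$.
2. For each $i\in I$, set colour $i$ to $0$ on every pair containing a gap point. On all other pairs, round its positive values up to $1$.

**Lemma 6.** *Let $\mu'$ be a probability measure on $\Omega^+$ whose restriction to $\Omega$ is absolutely continuous with respect to $\mu$. Then $W'$ is $\mathcal F$-free on $(\Omega^+,\mu')$.*

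**Proof.** Rounding up does not affect freeness, so we ignore it. Fix $F\in\mathcal F$, a set $X\subseteq V(F)$ and a map $\phi:X\to[q]$. In the product defining $t(F,W')$, put $x_u=p_{\phi(u)}$ for $u\in X$, and integrate the other variables over $(\Omega,\mu)$. It suffices to show that every such integral is zero.

By change 2, we may assume that
$$\text{every edge at a vertex sent to a gap point has a compact colour.}\tag{4}$$

Call an edge of $F$ *special* if it has a colour $j\in J$ and its ends are sent to the two gap points of $j$. Since the colouring is injective, there is at most one special edge for each $j$. The special edges are therefore pairwise disjoint.

Order $X$ so that $\phi$ is nondecreasing and the ends of each special edge are consecutive. This is possible: place one end last in $\phi^{-1}(a)$ and the other first in $\phi^{-1}(a+1)$.

Let $Y$ be an initial segment of $X$ that does not separate the ends of a special edge. Let $E_Y$ be the set of edges of $F$ other than the special edges inside $Y$. Define
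$$t_Y=\int\prod_{uv\in E_Y}W^+_{c(uv)}(x_u,x_v)\prod_{v\notin Y}d\mu(x_v),\qquad\text{where }x_u=p_{\phi(u)}\text{ for }u\in Y.$$
We have $t_\emptyset=t(F,W)=0$, and we need $t_X=0$. Suppose that $t_Y=0$. Let $u$ be the next vertex of $X$, and put $b=\phi(u)$.

*Case 1: $u$ lies in no special edge.* By Fubini's theorem, for each $n$ we can choose $z_n\in Z_n^b$ such that fixing $x_u=z_n$ in $t_Y$ leaves an integral equal to zero. Let $n\to\infty$.

A factor joining $u$ to a vertex $v\in Y$, with $a=\phi(v)\le b$, is a coordinate of $f^a(z_n)$. By (3), it tends to the same coordinate of $C^{ab}=W^+(p_a,p_b)$.

A factor joining $u$ to a vertex $v\notin Y$ is $W_{c(uv)}(z_n,x_v)$. As a function of $x_v$, it tends weakly to $W^+_{c(uv)}(p_b,x_v)$. Since $F$ is simple, these factors involve distinct variables. Their product thus converges weakly to the product of their limits: this is clear when testing against product functions, and extends by density and uniform boundedness.

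The other factors do not depend on $n$. Hence $t_{Y\cup\{u\}}=0$.

*Case 2: $u$ lies in a special edge $uu'$ of colour $j$.* Here $\phi(u')=b+1$. By (2) and Fubini's theorem, we can choose $(z_n,z_n')\in Z_n^b\times Z_n^{b+1}$ with $W_j(z_n,z_n')=1$ such that fixing $(x_u,x_{u'})=(z_n,z_n')$ in $t_Y$ leaves an integral equal to zero.

The factor of $uu'$ equals $1$. The factors joining $u$ or $u'$ to $Y$ converge by (3), as before. By (4) and (G3), the factors joining $u$ or $u'$ to the remaining variables converge in norm. Their product therefore converges in $L^1$ to the product of their limits, even when $u$ and $u'$ have common neighbours. Hence $t_{Y\cup\{u,u'\}}=0$.

Induction gives $t_X=0$. ∎

### 3.4 Moving mass to the new points

For finite signed measures $\alpha,\beta$ on $\Omega^+$, define the symmetric bilinear map
$$B(\alpha,\beta)=\iint W^+\,d\alpha\,d\beta\in\mathbb R^k .$$
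The norm $|B(\alpha,\beta)|$ is at most the product of the total variations of $\alpha$ and $\beta$. Call a signed measure *balanced* if its restriction to $\Omega$ has a bounded density with respect to $\mu$ and it gives measure zero to every extended part.

**Lemma 7.** *For all $w_1,\dots,w_q>0$ and $\varepsilon>0$, there is a balanced measure $h$ such that*
$$h(\{p_a\})=w_a\ \ (a\in[q]),\qquad B(h,\mu)=0,\qquad |B(h,h)|\le\varepsilon .$$

**Proof.** Let $\nu_n^a$ be $\mu$ conditioned on $Z_n^a$, and put $h_n^a=\delta_{p_a}-\nu_n^a$. This measure is balanced and has total variation $2$. By the definition of a germ,
$$B(\alpha,\nu_n^b)\to B(\alpha,\delta_{p_b})\qquad(n\to\infty) \tag{5}$$
for every signed measure $\alpha$ on $\Omega$ with bounded density.

For $a\le b$ and fixed $m$, equations (3) and (5) give
$$B(h_m^a,h_n^b)=\Big(C^{ab}-\int f^a\,d\nu_n^b\Big)+\Big(B(\nu_m^a,\nu_n^b)-B(\nu_m^a,\delta_{p_b})\Big)\longrightarrow0 \tag{6}$$
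as $n\to\infty$. Also $B(h_n^b,\mu)\to0$ by (5).

Let $D=\{B(g\mu,\mu):g\in\mathcal G\}$. This is a linear subspace of $\mathbb R^k$, so it is closed. By (5),
$$B(h_n^b,\mu)=\lim_{l\to\infty}B(\nu_l^b-\nu_n^b,\mu)\in D .$$
Fix a linear map $R:D\to\mathcal G$ with $B(R(z)\mu,\mu)=z$. As $D$ has finite dimension, $\|R(z)\|_\infty=O(|z|)$.

Let $N$ be large. Choose, one after another, $N$ measures of the form $h_n^1$, then $N$ of the form $h_n^2$, and so on. By (6), each index can be taken so large that the $B$-product of the new measure with $\mu$, and with each measure chosen earlier, has norm at most $1/N$.

Let $h_0$ be the sum of the chosen measures, where those of the form $h_n^a$ have coefficient $w_a/N$. Then $h_0$ is balanced, has mass $w_a$ at $p_a$, and has total variation at most $2\sum_aw_a$. Moreover, $B(h_0,\mu)\in D$ and
$$|B(h_0,\mu)|\le\frac1N\sum_aw_a,\qquad |B(h_0,h_0)|\le\frac1N\Big(\sum_aw_a\Big)^2+\frac4N\sum_aw_a^2 .$$
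Put $h=h_0-R(B(h_0,\mu))\,\mu$. Then $B(h,\mu)=0$. The correction is balanced, is supported on $\Omega$, and has total variation $O(1/N)$. So $|B(h,h)|=O(1/N)$, and a large $N$ suffices. ∎

### 3.5 Improving all colours that are not finite

Take $g$ from Lemma 5 and put $z=B(g\mu,\mu)$, so that $z_i>0$ for $i\in K$. Scale $g$ by a positive constant so that $|z|\le1/4$.

Set $w_a=1$ for every gap point, and $w_a=(2|J|+1)/\gamma_i$ for the point belonging to $i\in I$. Choose $\varepsilon\in(0,1]$ with $\varepsilon<2z_i$ for all $i\in K$, and take $h$ from Lemma 7. These choices are now fixed.

For all small $\eta>0$,
$$\mu_\eta=\mu+\eta h+\eta^2g\mu$$
is a probability measure on $\Omega^+$. By Lemma 6, the system $W'$ is $\mathcal F$-free with respect to $\mu_\eta$. Before the changes from $W^+$ to $W'$, the vector of edge densities is
$$B(\mu_\eta,\mu_\eta)=e(W)+\eta^2\big(B(h,h)+2z\big)+O(\eta^3).$$
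We compare the densities of $W'$ under $\mu_\eta$ with those of $W$.

* **$i\in S$.** The density is exactly unchanged, because every extended part keeps its mass.
* **$i\in K$.** The density increases by at least $(2z_i-\varepsilon)\eta^2-O(\eta^3)$.
* **$j\in J$.** Change 1 adds $2\eta^2$. The total increase is at least $(2-1-\tfrac12)\eta^2-O(\eta^3)$.
* **$i\in I$.** The gap points have total mass $2|J|\eta$, so the deletion in change 2 costs at most $4|J|\eta$. Let $p_a$ be the point belonging to $i$. By (1), rounding up between $p_a$ and $\Omega$ gains $2w_a\gamma_i\eta+O(\eta^2)=(4|J|+2)\eta+O(\eta^2)$. The total increase is at least $2\eta-O(\eta^2)$.

For small $\eta$, every colour outside $S$ gains density and no colour loses any. Pareto-optimality forces $S=[k]$. This proves Theorem 2. ∎

## 4. Proof of Theorem 4

We first construct a weighted problem with a transcendental optimum, and then encode its edge labels by parallel edges.

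### 4.1 A labelled complete graph

Call the integers $n_j=(4^j-1)/3$, $j\ge0$, *marked*. Thus $0$ is marked, and a positive integer is marked exactly when it equals $4m+1$ with $m$ marked. Put
$$(a_n,b_n)=\begin{cases}(7,4)&\text{if $n$ is marked},\\(8,1)&\text{otherwise.}\end{cases}$$
Then $a_n^2+b_n^2=65$ and $a_nb_{n+1}\le32$.

Let $T$ be the complete graph on $\{0,1,2,\dots\}$. The *label* of an edge $mn$ with $m<n$ records:

* whether $m=0$ (a *root edge*), and if so, $n\bmod12$ and whether $n$ is marked;
* whether $n=m+1$ (a *step*), and if so, its *bonus* $a_mb_n$;
* whether $n=4m+1$ (a *jump*).

There are finitely many labels. The *weight* $w$ of a label is $65$, plus the bonus if it is a step, plus $1$ if it is a root edge.

An *embedding* is a label-preserving injection into $T$. A finite labelled complete graph is *admissible* if every set of at most eight of its vertices has an embedding. For a labelled graph $G$ and a probability vector $x$ on $V(G)$, put
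$$Q_G(x)=2\sum_{uv\in E(G)}w(uv)x_ux_v .$$
Finally, define
$$\rho_0=\frac17,\qquad\rho_n=\frac{b_n}{a_n}\rho_{n-1},\qquad\tau=\sum_{n\ge0}\rho_n^2,\qquad\Lambda=65+\frac1{18+1/\tau}.$$

**Lemma 8.** *We have $Q_G(x)\le\Lambda$ for every admissible $G$. The supremum of $Q_T(x)$ over finitely supported probability vectors is $\Lambda$.*

**Proof.** In an admissible graph, each vertex lies in at most two steps. Write $s(uv)$ for the bonus of a step. Since $2s(uv)x_ux_v\le32(x_u^2+x_v^2)$, every vertex set $U$ satisfies
$$2\sum_{\text{steps }uv\subseteq U}s(uv)x_ux_v\le65\sum_{u\in U}x_u^2 . \tag{7}$$
If $G$ has no root edge, (7) gives $Q_G(x)\le65$. If $G$ has at most two vertices, then $Q_G(x)\le49$.

Otherwise, take a triple containing a root edge. One of its vertices, say $o$, lies in two root edges. Every embedding of a set containing this triple sends $o$ to $0$. Adding two arbitrary vertices to the triple shows that the root edges of $G$ are exactly the edges at $o$.

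Each vertex other than $o$ now has a residue modulo $12$ and a mark status, read from its root edge. Give $o$ residue $0$ and declare it marked. Below we embed only sets of at least three vertices that contain $o$. Such embeddings send $o$ to $0$ and preserve residues and marks.

The component of $o$ in the graph of steps is a path $u_0=o,u_1,\dots,u_\ell$. If $\ell\ge1$, then $u_0u_1$ has the label of the edge $01$. We make three observations.

*The vertex $u_n$ has residue $n$.* For $n\ge2$, embed $\{o,u_{n-2},u_{n-1},u_n\}$. The images of $u_{n-2},u_{n-1},u_n$ are consecutive integers in monotone order. By induction, the first two residues force this order to be increasing. Consequently, embeddings send $(u_n,u_{n+1})$ to a pair $(m,m+1)$.

*The edge $u_iu_{4i+1}$ is a jump whenever $4i+1\le\ell$.* This holds for $i=0$. Since $4m+1\equiv m+1\pmod3$, an embedding sends a jump $(u_i,u_{4i+1})$ to a pair $(m,4m+1)$ in this order. If $4i+5\le\ell$, embed
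$$\{o,u_i,u_{i+1},u_{4i+1},\dots,u_{4i+5}\},$$
which has at most eight vertices. Then $(u_{i+1},u_{4i+5})$ is sent to $(m+1,4m+5)$, which is a jump.

*The vertex $u_n$ is marked exactly when $n$ is marked.* By the jumps, $u_{4i+1}$ is marked exactly when $u_i$ is. By the residues, no $u_n$ with $n>0$ and $n\not\equiv1\pmod4$ is marked. The claim follows by induction.

Hence $u_nu_{n+1}$ has bonus $a_nb_{n+1}$. Put $y_n=x_{u_n}$ for $n\le\ell$ and $y_n=0$ for $n>\ell$. Applying (7) to the vertices outside the path gives
$$\begin{aligned}Q_G(x)&\le65+2y_0(1-y_0)-65\sum_ny_n^2+2\sum_na_nb_{n+1}y_ny_{n+1}\\&=65+2y_0-18y_0^2-\sum_{n\ge0}z_n^2=:\Psi(y),\end{aligned}$$
where $z_n=a_ny_n-b_{n+1}y_{n+1}$. Since $\rho_nb_{n+1}=\rho_{n+1}a_{n+1}$ and $\rho_0a_0=1$, the sum $\sum_n\rho_nz_n$ telescopes to $y_0$. Cauchy–Schwarz gives $\sum_nz_n^2\ge y_0^2/\tau$. Therefore
$$\Psi(y)\le65+2y_0-(18+1/\tau)y_0^2\le\Lambda .$$

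For the lower bound, note that $Q_T(y)=\Psi(y)$ for every finitely supported probability vector $y$, and that $\Psi$ is continuous on $\ell^2$. Take
$$y_0=\frac1{18+1/\tau},\qquad y_n=\frac{y_0}{\tau a_n\rho_n}\sum_{m\ge n}\rho_m^2 .$$
Then $z_n=y_0\rho_n/\tau$, so $\Psi(y)=\Lambda$. From $y_0\le\tau$ and $\rho_{n+1}/\rho_n\le4/7$, we get $0<y_n\le\rho_n$ and $\sum_ny_n\le1/3$. Truncate $y$ to its first $N$ coordinates and spread the missing mass equally over the next $N$. The resulting probability vectors converge to $y$ in $\ell^2$. ∎

**Lemma 9.** *The number $\Lambda$ is transcendental.*

**Proof.** Let $\kappa=1024/49$. For $n_j\le n<n_{j+1}$ we have $49\rho_n^2=\kappa^j64^{-n}$. Summing geometric series gives
$$\tau=\frac{64}{49\cdot63}\Big(1+(1-\kappa^{-1})\,\xi\Big),\qquad\xi=\sum_{j\ge1}\kappa^j64^{-n_j}.$$
The $j$th partial sum of $\xi$ has denominator dividing $q_j=49^j64^{n_j}$. Since $n_{j+1}=4n_j+1$, the remainder is positive and equals $q_j^{-4+o(1)}$. This rules out rational $\xi$.

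Roth's theorem [11] says that for an irrational algebraic $\xi$ and any $\delta>0$, only finitely many rationals $p/q$ satisfy $|\xi-p/q|<q^{-2-\delta}$. Thus $\xi$ is transcendental, and so are $\tau$ and $\Lambda$. ∎

### 4.2 Encoding labels by colours

Add a *blank* label of weight $0$. Choose pairwise disjoint sets $S_\sigma$ of powers of two, one for each label $\sigma$, with $|S_\sigma|=56+w(\sigma)$. Let $k$ exceed twice their largest element, and identify the colours with $\mathbb Z_k$.

The translates of $S_\sigma$ are the *blocks with label $\sigma$*. The differences $2^a-2^b$, for ordered pairs of distinct chosen powers, are distinct modulo $k$. Hence two distinct colours lie in at most one block, and they determine its label.

Let $\mathcal M$ consist of the following injectively coloured multigraphs.

1. Two vertices joined by parallel edges whose set of colours lies in no block.
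2. Complete graphs on at most eight vertices with every edge doubled, in which the two colours on each pair lie in a block with a nonblank label, and the resulting labelled complete graph has no embedding into $T$.

This family is finite. We claim that $\pi_k^*(\mathcal M)=(56+\Lambda)/k$.

**Upper bound.** In an $\mathcal M$-free system on $n$ vertices, the set of colours on each pair lies in a block. Let $G$ be the graph of pairs carrying more than $56$ colours, each labelled by its block. These labels are nonblank.

Every clique of $G$ is admissible. Indeed, at most eight vertices span at most $28$ pairs. We can greedily select two colours on each pair with all selected colours distinct, and the absence of members of type 2 gives an embedding.

As in the argument of Motzkin and Straus [10], $Q_G$ is linear under the transfer of weight between two nonadjacent vertices. A maximiser with minimal support is therefore supported on a clique. Lemma 8 gives $Q_G(x)\le\Lambda$ for all probability vectors $x$. Taking $x$ uniform, we obtain
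$$k\min_i|E(G_i)|\le\sum_i|E(G_i)|\le56\binom n2+\sum_{uv\in E(G)}w(uv)\le(56+\Lambda)\frac{n^2}2 .$$

**Lower bound.** Let $x$ be a finitely supported probability vector on $T$. Split $n$ vertices into classes of sizes $x_mn+O(1)$, indexed by the support of $x$. Give pairs in different classes the corresponding label of $T$, and pairs inside a class the blank label. Independently give each pair the colours of a uniformly random block with its label.

This system contains no member of type 1. A copy of a member of type 2 would have its vertices in distinct classes, because two colours determine the label. It would thus yield an embedding into $T$, which is impossible. So the system is $\mathcal M$-free.

A pair with label $\sigma$ receives any given colour with probability $(56+w(\sigma))/k$. By Chebyshev's inequality, with high probability every colour has density $(56+Q_T(x))/k+o(1)$. Taking the supremum over $x$ and using Lemma 8 proves the claim.

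By Lemma 9, $\pi_k^*(\mathcal M)$ is transcendental. ∎
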